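\documentclass[twoside]{article}
\usepackage[letterpaper,margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\RT}{\mathcal{R}T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Jrt}{J_{\mathrm{rt}}}
\newcommand{\Jn}{J_{\mathrm{nod}}}
\newcommand{\br}{\langle\xi\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Adaptive finite elements with an almost linear\\ convergence rate for TV-minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

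\begin{document}
\maketitle

\begin{abstract}
We construct an adaptive finite element method for the Rudin--Osher--Fatemi model on the unit square and prove convergence rates for every bounded datum of bounded variation. With $N$ unknowns and elements of degree $k$, the primal-dual error estimator decays at least like $N^{-k/(2k+2)}$, up to logarithmic factors. If the degree grows logarithmically, the method attains the linear rate $N^{-1/2}$, again up to logarithmic factors. Nothing is assumed about the jump set or the dual solution. Lower bounds show that the exponent $1/2$ is optimal, that the exponent $1/4$ is optimal for lowest-order Raviart--Thomas fields even for smooth data, and that the linear rate fails on this class of data in three or more dimensions.
\end{abstract}

{\small\noindent\textit{Keywords:} total variation, adaptivity, convex duality, convergence rates.\\
\textit{AMS MSC (2020):} 49M29; 65N15; 65N30; 65N50}

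\section{Introduction}

Convex duality gives computable error bounds for non-differentiable minimization problems. It does not say how fast these bounds can be reduced by mesh refinement. This article addresses that question for total variation minimization.

Given a \textit{noisy image} $g\in BV(\Omega)\cap L^\infty(\Omega)$ on $\Omega=(0,1)^d$ and a \textit{fidelity parameter} $\alpha>0$, the Rudin--Osher--Fatemi (ROF) model, cf.\ \cite{ROF92}, asks for the minimizer $u\in BV(\Omega)\cap L^2(\Omega)$ of
\begin{align}\label{eq:I}
I(v)\coloneqq|\mathrm{D}v|(\Omega)+\tfrac\alpha2\|v-g\|_{L^2(\Omega)}^2\,.
\end{align}
Call a vector field $y$ \textit{admissible} if $|y|\le1$ a.e., $\dv y\in L^2(\Omega)$, and $y\cdot n=0$ on $\partial\Omega$. The \textit{dual problem} is to maximize
\begin{align}\label{eq:D}
D(y)\coloneqq-\tfrac1{2\alpha}\|\dv y+\alpha g\|_{L^2(\Omega)}^2+\tfrac\alpha2\|g\|_{L^2(\Omega)}^2
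\end{align}
among admissible fields. For any $v$ and any admissible $y$, the \textit{primal-dual error estimator} $\eta$ gives the guaranteed bound
\begin{align}\label{eq:eta}
\tfrac\alpha2\|v-u\|_{L^2(\Omega)}^2\le I(v)-I(u)\le I(v)-D(y)\eqqcolon\eta^2(v,y)\,,
\end{align}
cf.\ \cite{Rep00,Bar15a}. With $N$ unknowns, the average mesh-size is $h=N^{-1/d}$, and convergence is called \textit{linear} if the error is $\mathcal{O}(h)$.

On quasi-uniform meshes, jumps limit the $L^2$-error to $\mathcal{O}(h^{1/2})$. The Crouzeix--Raviart method attains this order if a Lipschitz continuous dual solution exists, cf.\ \cite{CP20,Bar21}. For general $g\in BV(\Omega)\cap L^\infty(\Omega)$, the order $\mathcal{O}(h^{1/4})$ is proved in \cite{CP20}; see \cite{BK22} for intermediate cases. Bartels, Tovey, and Wassmer \cite{BTW22} obtained essentially linear convergence in $L^2$ on meshes graded towards a known, regular jump set. They assume that $u$ is piece-wise constant and that there is a non-degenerate Lipschitz continuous dual solution. Adaptive methods were developed in \cite{Bar15a,BM20,BTW22,BK23,AHL24}. In particular, Bartels and Kaltenbach \cite{BK23} evaluate $\eta$ at a Crouzeix--Raviart function and a rescaled lowest-order Raviart--Thomas field, and they observe linear convergence in several experiments. We are not aware of a proof of a convergence rate for any of these adaptive methods.

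We prove that, for $d=2$, adaptivity gives linear convergence up to logarithms for \textit{every} $g\in BV(\Omega)\cap L^\infty(\Omega)$. The algorithm uses newest-vertex bisection. It returns a continuous finite element function $u_h$ of degree $k$ and an admissible Raviart--Thomas field $\overline z_h$ with (cf.\ Theorem~\ref{thm:main})
\begin{align}\label{eq:rates}
\eta(u_h,\overline z_h)\le C(\log N)^m\begin{cases}
N^{-k/(2k+2)}&\text{if $k$ is fixed}\,,\\
N^{-1/2}&\text{if $k$ grows logarithmically with the accuracy}\,.
\end{cases}
\end{align}
The second exponent is optimal, even for the best approximation of $u$ in $L^2(\Omega)$. The first is optimal for $k=1$: there are smooth data for which $\eta\ge cN^{-1/4}$ for all lowest-order Raviart--Thomas fields on all shape regular meshes. Thus the linear decay observed in \cite{BK23} is not a general property of the lowest-order estimator, but it is recovered by raising the degree.

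The proof has three ingredients. First, although dual solutions may be discontinuous, the dual energy can be maximized up to $\mathcal{O}(\delta|\log\delta|)$ by a field with Dirichlet integral $\mathcal{O}(|\log\delta|)$. Second, we mollify the discrete solution with a variable radius $\eps(x)$, chosen so that each disc $B_{\eps(x)}(x)$ carries about the same amount of discrete total variation. This increases the total variation only through the \textit{square} of the derivative of $\eps$ \textit{along level lines}. That derivative is small because the discrete gradient is almost curl-free. Third, we replace the constraint $|y|\le1$ by the penalty $\delta|y|^{1/\delta}$. The resulting convexity shows that the discrete gradients of all refinement steps at a given error level have one common majorant, whose mass bounds the number of marked elements.

Our rates refer to the number of unknowns, with discrete problems solved exactly. We do not prove an optimal bound for the accumulated computational work. The marking is based on the local mass of the discrete gradient rather than on local contributions to $\eta$.

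\textit{Outline.} Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:alg} states the algorithm and the main results. Section~\ref{sec:apost} contains the a posteriori error analysis, Section~\ref{sec:compl} the bound for the number of elements, and Section~\ref{sec:lower} the lower bounds.

\section{Preliminaries}\label{sec:prelim}

\subsection{Function spaces and convex duality}

Except in Section~\ref{sec:lower}, let $\Omega=(0,1)^2$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\|\cdot\|_{\infty,A}$ for the supremum over a set $A$. The rotation of $a\in\R^2$ by $\pi/2$ is $a^\perp$. Set
\begin{align*}
G(y)\coloneqq\tfrac1{2\alpha}\|\dv y+\alpha g\|^2\,,\qquad G_*\coloneqq\inf\{G(y)\mid y\text{ admissible}\}\,.
\end{align*}
Strong duality, cf.\ \cite[Theorem 2.2]{HK04} or \cite[Section 10.1]{Bar15b}, states that $I(u)=\frac\alpha2\|g\|^2-G_*$. Hence, for $v\in BV(\Omega)\cap L^2(\Omega)$ and admissible $y$,
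\begin{align}
\eta^2(v,y)&=\big(I(v)-I(u)\big)+\big(G(y)-G_*\big)\label{eq:gap1}\\
&=\big(|\mathrm{D}v|(\Omega)+(v,\dv y)\big)+\tfrac1{2\alpha}\|\dv y-\alpha(v-g)\|^2\,.\label{eq:gap2}
\end{align}
In each line, both summands are non-negative.

\subsection{Triangulations}

Let $\T_0$ be a conforming triangulation of $\Omega$ with a compatible labelling for newest-vertex bisection, e.g., two triangles whose refinement edge is the diagonal. Its conforming refinements $\T$ are uniformly shape regular. A triangle $T$ has barycenter $x_T$ and diameter $h_T$, and $h_T\sim2^{-\ell/2}$ if $T$ has generation $\ell$. Let $\T_{j+1}$ be the coarsest conforming refinement of $\T_j$ in which all $T\in\mathcal{M}_j\subseteq\T_j$ are bisected. Then the generations of new triangles exceed the largest marked generation by at most one, and
\begin{align}\label{eq:closure}
\#\T_J\le\#\T_0+C\sum_{j<J}\#\mathcal{M}_j\,,
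\end{align}
cf.\ \cite{BDD04,Ste08}. The constants $c,C>0$ depend at most on $\T_0$, $\alpha$, and upper bounds for $\|g\|_\infty$ and $|\mathrm{D}g|(\Omega)$. They never depend on the polynomial degree.

\subsection{Finite element spaces}

Let $k\ge1$. We denote by $\mathcal{L}^k(\T)$ the element-wise polynomials of degree at most $k$, by $\mathcal{S}^k(\T)$ the continuous ones, and by $\Pi_h$ the $L^2$-projection onto $\mathcal{L}^{k-1}(\T)$. The Raviart--Thomas space $\RT^{k-1}_N(\T)$ consists of the fields that belong to $\mathcal{P}_{k-1}^2+x\,\mathcal{P}_{k-1}$ on each triangle and whose normal components are continuous and vanish on $\partial\Omega$.

The canonical interpolant $\Jrt y$ of a continuous field $y$ has the same normal moments against $\mathcal{P}_{k-1}$ on sides and the same moments against $\mathcal{P}_{k-2}^2$ on triangles as $y$. If $\dv y\in L^2(\Omega)$, then $\dv\Jrt y=\Pi_h\dv y$, cf.\ \cite{BBF13}. Nodal interpolation into $\mathcal{S}^k(\T)$ at equispaced nodes is denoted by $\Jn$.

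Markov's inequality $\|\nabla s\|_{\infty,T}\le Ck^2h_T^{-1}\|s\|_{\infty,T}$ for scalar or vector-valued polynomials $s$ of degree at most $k$ implies, for $t\in(0,1)$,
\begin{align}\label{eq:markov}
|s|\ge(1-t)\|s\|_{\infty,T}\quad\text{on some disc in $T$ of radius }c\,t\,k^{-2}h_T\,.
\end{align}

\begin{lemma}\label{lem:stab}
There is an absolute exponent $m$ such that, for continuous $y$ and $\varphi$,
\begin{align*}
\|\Jrt y\|_{\infty,T}\le Ck^m\|y\|_{\infty,T}\,,\qquad\|\Jn\varphi\|_{\infty,T}\le C^k\|\varphi\|_{\infty,T}\,.
\end{align*}
\end{lemma}

\begin{proof}
In barycentric coordinates, the nodal basis functions are $\prod_{i=1}^3\binom{k\lambda_i}{n_i}$ with $\sum_i n_i=k$. Each factor is bounded by $k^{n_i}/n_i!\le e^k$. This gives the second estimate.

For the first, the Piola transformation reduces the claim to the reference triangle. Let $\|y\|_{\infty,T}=1$ and $w=\Jrt y$. Call a function \textit{moderate} if it is bounded by a constant times a fixed power of $k$. The normal traces of $w$ are $L^2$-projections of those of $y$. Moreover, $\int_T\psi\dv w=\int_{\partial T}\psi\,y\cdot n-\int_Ty\cdot\nabla\psi$ for $\psi\in\mathcal{P}_{k-1}$. By Markov's inequality, these traces and $\dv w$ are moderate. So is $w_1(x)\coloneqq x\int_0^1t\,(\dv w)(tx)\dd t$. The field $w-w_1$ is a divergence-free Raviart--Thomas field and therefore lies in $\mathcal{P}_{k-1}^2$.

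Fix a side $\{\lambda_i=0\}$ with normal $n$. Extend the trace of $(w-w_1)\cdot n$ from this side, constantly in the direction of another side, to a moderate polynomial $a$. Then $(w-w_1)\cdot n-a=\lambda_is$ with $s\in\mathcal{P}_{k-2}$, and the interior moment conditions give
\begin{align*}
\int_T\lambda_is^2\dd x=\int_T\big((y-w_1)\cdot n-a\big)s\dd x\,.
\end{align*}
By \eqref{eq:markov}, the left-hand side is at least $ck^{-6}\|s\|_{\infty,T}^2$. Thus $s$ and $w\cdot n$ are moderate. Two such normals span $\R^2$.
\end{proof}

\subsection{Reflections}

Consider the group of isometries $R$ generated by the reflections in the sides of $\Omega$. A function $v$ or field $y$ on $\R^2$ is \textit{symmetric} if $v\circ R=v$ or $y\circ R=(\nabla R)y$, respectively, for all $R$. We extend triangulations, functions, and fields from $\Omega$ to $\R^2$ symmetrically. The extensions are $2\mathbb{Z}^2$-periodic, and continuous symmetric fields satisfy $y\cdot n=0$ on $\partial\Omega$. If $F(Rx,Rx')=F(x,x')$ for all $R$, then
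\begin{align}\label{eq:unfold}
\int_\Omega\int_{\R^2}F(x,x')\dd x'\dd x=\int_\Omega\int_{\R^2}F(x,x')\dd x\dd x'\,,
\end{align}
provided that $F\ge0$ or that the integrals converge absolutely. The Hardy--Littlewood maximal function of a symmetric function satisfies $\|\mathfrak{M}\varphi\|\le C\|\varphi\|$.

\section{Adaptive approximation of the Rudin--Osher--Fatemi model}\label{sec:alg}

Let $\delta\in(0,\delta_0]$ be a tolerance, where $\delta_0$ is a sufficiently small constant with the same dependencies as $C$. Set
\begin{align*}
q\coloneqq1/\delta\,,\qquad L\coloneqq\log(1/\delta)\,,\qquad\kappa\coloneqq L^{-4}\delta^{1/(2k)}\,,\qquad\text{where }1\le k\le L\,.
\end{align*}
\textit{We write $a\lesssim b$ if $a\le CL^mb$ with an absolute exponent $m$.}

\subsection{The regularized, discrete dual problem}

Let $z_h$ be the unique minimizer in $\RT^{k-1}_N(\T)$ of the strictly convex functional
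\begin{align}\label{eq:E}
E(y)\coloneqq G(y)+\frac1q\int_\Omega|y|^q\dd x\,.
\end{align}
From $z_h$ we obtain a primal approximation, a discrete gradient, and an admissible field:
\begin{align}\label{eq:post}
v_h\coloneqq\Pi_hg+\tfrac1\alpha\dv z_h\,,\qquad p_h\coloneqq|z_h|^{q-2}z_h\,,\qquad\overline z_h\coloneqq\frac{z_h}{\max\{1,\|z_h\|_\infty\}}\,.
\end{align}
The global rescaling is the one used in \cite{BK23}. The optimality condition for $z_h$ is
\begin{align}\label{eq:EL}
(v_h,\dv y_h)=-(p_h,y_h)\qquad\text{for all }y_h\in\RT^{k-1}_N(\T)\,.
\end{align}

\begin{lemma}\label{lem:basic}
The discrete solution has the following properties:
\begin{itemize}
\item[(i)] $\|\dv z_h\|+\|v_h\|+\int_\Omega|z_h|^q\dd x+\|p_h\|_1\le C$.
\item[(ii)] If $h_T\ge\delta^3$ for all $T\in\T$, then $G_*\le G(\overline z_h)\le E(z_h)+CL\delta$.
\item[(iii)] If $z_h'$ is the discrete solution on a refinement of $\T$, then
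\begin{align*}
\delta\,\big\||z_h|^{q/2}-|z_h'|^{q/2}\big\|^2\le E(z_h)-E(z_h')\,.
\end{align*}
\end{itemize}
\end{lemma}

\begin{proof}
\textit{ad (i).} The first two bounds follow from $E(z_h)\le E(0)$. The third follows from \eqref{eq:EL} with $y_h=z_h$, and the last from $|p_h|\le1+|z_h|^q$.

\textit{ad (ii).} By (i) and \eqref{eq:markov} with $t=\delta$, we have $(1-\delta)^q\|z_h\|_\infty^q\le Ck^4\delta^{-8}$. Hence $\|z_h\|_\infty\le1+CL\delta$, and (i) gives $G(\overline z_h)\le G(z_h)+CL\delta$.

\textit{ad (iii).} Let $s=|z_h|^{q/2}$ and $t=|z_h'|^{q/2}$. The derivative of $E$ at $z_h'$ vanishes in the direction $z_h-z_h'$, and $G$ is convex. Therefore,
\begin{align*}
E(z_h)-E(z_h')\ge\int_\Omega\delta s^2+(1-\delta)t^2-s^{2\delta}t^{2-2\delta}\dd x\,.
\end{align*}
Since $(st)^{2\delta}(t^2)^{1-2\delta}\le2\delta st+(1-2\delta)t^2$, the integrand is at least $\delta(s-t)^2$. This is the refined Young inequality of \cite{KM10}.
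\end{proof}

\subsection{The algorithm and its convergence rate}

For $\xi\in\R^2$, let $\br\coloneqq(1+|\xi|^2)^{1/2}$ and $\varrho(\xi)\coloneqq\frac2\pi\br^{-6}$, so that $\int\varrho=1$. With the measure $\mu\coloneqq(1+|p_h|)\dd x$, define
\begin{align}\label{eq:M}
M(x,r)\coloneqq\int_{\R^2}\varrho\Big(\frac{x'-x}r\Big)\dd\mu(x')\,,\qquad\Psi(x,r)\coloneqq\max\{0,\log(r/\delta^2)\}\,M(x,r)\,.
\end{align}
Thus $M(x,r)$ is a smoothed version of $\mu(B_r(x))$. The \textit{refinement indicator} of $T\in\T$ is
\begin{align}\label{eq:ind}
\iota_T\coloneqq\Psi(x_T,h_T/\kappa)+\osc_T\,,\qquad\osc_T\coloneqq\|g-\Pi_hg\|_{L^2(T)}\,.
\end{align}
The Sobolev--Poincar\'e inequality in two dimensions and the boundedness of $g$ give
\begin{align}\label{eq:osc}
\osc_T\le C\,|\mathrm{D}g|(\operatorname{int}T)\,,\qquad\osc_T\le\|g\|_\infty h_T\,.
\end{align}

\begin{algorithm}[AFEM]\label{alg}
Given $\delta$ and $k$, perform the following steps for $j=0,1,\dots$
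\begin{description}
\item[\normalfont(`Solve')] Minimize \eqref{eq:E} over $\RT^{k-1}_N(\T_j)$ and form the quantities \eqref{eq:post}.
\item[\normalfont(`Estimate')] Compute $\sigma_j\coloneqq\max_{T\in\T_j}\iota_T$. If $\sigma_j\le\delta$, compute the minimizer $u_h$ of $I$ in $\mathcal{S}^k(\T_j)$, return $u_h$, $v_h$, $\overline z_h$, and stop.
\item[\normalfont(`Mark')] Set $\mathcal{M}_j\coloneqq\{T\in\T_j\mid\iota_T\ge\sigma_j/2\}$.
\item[\normalfont(`Refine')] Let $\T_{j+1}$ be the coarsest conforming refinement of $\T_j$ in which all marked triangles are bisected.
\end{description}
\end{algorithm}

The largest indicator controls both parts of the gap \eqref{eq:gap1}.

\begin{theorem}[Reliability of the indicators]\label{thm:rel}
Let $\sigma\in[\delta,1]$. Let $\T$ be a refinement of $\T_0$ with $h_T\ge\delta^3$ and $\iota_T\le\sigma$ for all $T\in\T$. Then:
\begin{itemize}
\item[(i)] $E(z_h)-G_*\lesssim\sigma$.
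\item[(ii)] There is $w_h\in\mathcal{S}^k(\T)$ with $I(w_h)-I(u)+\|w_h-v_h\|^2\lesssim\sigma$.
\end{itemize}
\end{theorem}

\begin{theorem}[Convergence rates]\label{thm:main}
Let $\Omega=(0,1)^2$, $\alpha>0$, $g\in BV(\Omega)\cap L^\infty(\Omega)$, $\delta\le\delta_0$, and $1\le k\le L$. Algorithm~\ref{alg} stops after finitely many steps on a triangulation $\T_J$, and, with an absolute exponent $m$,
\begin{align}\label{eq:main}
\eta^2(u_h,\overline z_h)+\|u-v_h\|^2\le CL^m\delta\,,\qquad\#\T_J\le CL^m\delta^{-1-1/k}\,.
\end{align}
Let $N\coloneqq k^2\#\T_J$, which is proportional to the number of unknowns. After enlarging $m$, we have $\eta(u_h,\overline z_h)\le C(\log N)^mN^{-k/(2k+2)}$. For $k=\lfloor L\rfloor$,
\begin{align*}
\|u-u_h\|+\eta(u_h,\overline z_h)\le C(\log N)^mN^{-1/2}\,.
\end{align*}
\end{theorem}

\begin{remark}
The primal problem is solved only once, to obtain the guaranteed bound \eqref{eq:eta}. The function $v_h$ has the same order of accuracy and needs no further solve. The powers of $L$, including the one in $\kappa$, are chosen to keep the proof short and are not tuned for computations.
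\end{remark}

\section{A posteriori error analysis}\label{sec:apost}

This section proves Theorem~\ref{thm:rel}, and we assume its hypotheses from Section~\ref{sec:scale} on.

\subsection{A regular almost-maximizer of the dual problem}

Let $g_\delta$ be the convolution of $g$ with a non-negative radial mollifier supported in $B_\delta(0)$. Then
\begin{align}\label{eq:gdelta}
\|g_\delta\|_\infty+\|\nabla g_\delta\|_1+\delta\|\nabla g_\delta\|_\infty\le C\,,\qquad\|g-g_\delta\|^2\le C\delta\,.
\end{align}
In the next proof, we test a differentiated Euler--Lagrange equation with the derivative of a convex function of the gradient. This device is used for primal estimates in \cite{LR20}; see also \cite{Por19}. We keep the second-order term, which controls the dual variable.

\begin{proposition}\label{prop:reg}
There is a smooth, symmetric, admissible field $z$ such that, with $f\coloneqq\dv z$,
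\begin{align*}
G(z)\le G_*+CL\delta\,,\qquad\|\nabla z\|^2+\|\nabla f\|_1\le CL\,,\qquad\|f\|_\infty+\delta\|\nabla z\|_\infty+\delta\|\nabla f\|_\infty\le C\,.
\end{align*}
\end{proposition}

\begin{proof}
Let $|a|_\delta\coloneqq(|a|^2+\delta^2)^{1/2}$. For $\beta>0$, let $w_\beta$ minimize $\int|\nabla w|_\delta+\frac\beta2|\nabla w|^2+\frac\alpha2(w-g_\delta)^2$ on the torus $\R^2/2\mathbb{Z}^2$. It is symmetric by uniqueness and smooth by uniformly elliptic regularity theory. With $z_\beta\coloneqq\nabla w_\beta/|\nabla w_\beta|_\delta$, it solves
\begin{align}\label{eq:visc}
\dv(z_\beta+\beta\nabla w_\beta)=\alpha(w_\beta-g_\delta)\,,
\end{align}
and $\|w_\beta\|_\infty\le\|g\|_\infty$ by the maximum principle.

Set $\Theta(a)\coloneqq\int_0^{|a|}\arsinh(t/\delta)\dd t$. The Hessian of $\Theta$ has the eigenvalues $1/|a|_\delta$ and $\arsinh(|a|/\delta)/|a|\ge1/|a|_\delta$. Let $A$ and $B$ be the Hessians of $|\cdot|_\delta$ and $\Theta$ at $\nabla w_\beta$. Then $0\le A\le|\nabla w_\beta|_\delta^{-1}\mathrm{Id}\le B$, whence
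\begin{align*}
|\nabla z_\beta|^2=\operatorname{tr}\big(A^2(\nabla^2w_\beta)^2\big)\le|\nabla w_\beta|_\delta^{-1}\operatorname{tr}\big(A(\nabla^2w_\beta)^2\big)\le\operatorname{tr}\big((A+\beta\,\mathrm{Id})\nabla^2w_\beta\,B\,\nabla^2w_\beta\big)\,.
\end{align*}
Take the gradient of \eqref{eq:visc} and test it with $(\nabla\Theta)(\nabla w_\beta)$. This shows that the integral of the last expression equals $\alpha(\nabla g_\delta-\nabla w_\beta,(\nabla\Theta)(\nabla w_\beta))$. By the convexity of $\Theta$ and \eqref{eq:gdelta},
\begin{align*}
\|\nabla z_\beta\|^2+\alpha\int_\Omega\Theta(\nabla w_\beta)\dd x\le\alpha\int_\Omega\Theta(\nabla g_\delta)\dd x\le CL\,.
\end{align*}
As $\Theta(a)\ge|a|-2\delta$, also $\|\nabla w_\beta\|_1\le CL$.

Along a sequence $\beta\to0$, we have $w_\beta\to w_0$ in $L^2$ and $z_\beta\rightharpoonup z_0$ in $W^{1,2}$ on the torus. The field $z_0$ is symmetric and admissible, $\dv z_0=\alpha(w_0-g_\delta)$, and $\|\nabla z_0\|^2+|\mathrm{D}w_0|(\Omega)\le CL$. Moreover,
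\begin{align*}
|\mathrm{D}w_0|(\Omega)+(w_0,\dv z_0)\le\liminf_{\beta\to0}\int_\Omega|\nabla w_\beta|-z_\beta\cdot\nabla w_\beta\dd x\le\delta\,.
\end{align*}
By \eqref{eq:gap1} and \eqref{eq:gap2}, $G(z_0)-G_*\le\delta+\frac\alpha2\|g-g_\delta\|^2\le C\delta$. Let $z$ be the mollification of $z_0$ at scale $\delta$. Since $g$ and $\dv z_0$ are bounded, $|G(z)-G(z_0)|\le C\|\dv(z-z_0)\|_1\le CL\delta$. The other bounds are standard properties of mollification.
\end{proof}

We fix this field $z$ and set $\widetilde u\coloneqq g_\delta+f/\alpha$. Note that $\|\nabla\widetilde u\|_\infty\le C/\delta$.

\subsection{The local length scale}\label{sec:scale}

The function $M(x,\cdot)$ is increasing and $M(x,r)\ge r^2$. Hence there is a unique $\eps(x)\in(\delta^2,1]$ with
\begin{align}\label{eq:eps}
\Psi(x,\eps(x))=\sigma\,.
\end{align}
The function $\eps$ is smooth and symmetric, and $\iota_T\le\sigma$ implies $h_T\le\kappa\,\eps(x_T)$. From now on,
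\begin{align*}
\xi=\xi(x,x')\coloneqq\frac{x'-x}{\eps(x)}\,,\qquad K(x,x')\coloneqq\frac{\varrho(\xi)}{\eps(x)^2}\,,\qquad M(x)\coloneqq M(x,\eps(x))\,,
\end{align*}
and integrals without a domain extend over $\R^2$. We have $\partial_r\Psi\ge M/r$ for $r>\delta^2$, and $|\nabla\varrho|=6|\xi|\br^{-2}\varrho\le3\varrho$. Differentiating \eqref{eq:eps} therefore gives, for every unit vector $e$,
\begin{align}\label{eq:deps}
|e\cdot\nabla\eps(x)|\le\frac{2L}{M(x)}\Big|\int e\cdot(\nabla\varrho)(\xi)\dd\mu(x')\Big|\le6L\,.
\end{align}

To obtain interpolation estimates that are uniform in $k$, we use the complex balls
\begin{align*}
U_T\coloneqq\{x\in\mathbb{C}^2\mid|x-x_T|<L\,\delta^{-1/(2k)}h_T\}\supseteq T\,.
\end{align*}
Their radii are at most $L^{-3}\eps(x_T)$.

\begin{lemma}\label{lem:hol}
Let $T,T'$ be triangles of the reflected triangulation.
\begin{itemize}
\item[(i)] $\eps$ extends holomorphically to $U_T$, where $|\eps-\eps(x_T)|\le L^{-3/2}\eps(x_T)$ and $|\nabla\eps|\lesssim1$.
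\item[(ii)] $\xi$, $\varrho(\xi)$, $(\nabla\varrho)(\xi)$, and $K$ extend holomorphically to $U_T\times U_{T'}$. On this set, each of $1+|\xi|$, $|\varrho(\xi)|$, and $|K|$ varies by at most a constant factor, and $|(\nabla\varrho)(\xi)|\le C|\varrho(\xi)|$.
\item[(iii)] If $y$ and $\varphi$ are holomorphic on $U_T$, then
\begin{gather*}
\|y-\Jrt y\|_{\infty,T}\le C\sqrt\delta\,\|y\|_{\infty,U_T}\,,\\
\|\nabla^i(\varphi-\Jn\varphi)\|_{\infty,T}\le C\sqrt\delta\,\|\nabla^i\varphi\|_{\infty,U_T}\,,\qquad i=0,1\,.
\end{gather*}
\end{itemize}
\end{lemma}

\begin{proof}
\textit{ad (i).} Let $\eps_0=\eps(x_T)$. The integrand in \eqref{eq:M} is $\frac2\pi r^6W^{-3}$ with $W=r^2+\sum_i(x_i'-x_i)^2$. For complex $(x,r)$ with $|x-x_T|,|r-\eps_0|\le\eps_0/8$, the number $W$ differs from its value at $(x_T,\eps_0)$ by at most half of that value. Hence $M$ is holomorphic there and bounded by $CM(x_T)$. Consequently,
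\begin{align*}
F(a,s)\coloneqq M(x_T)^{-1}\big[\log\big(\eps_0(1+s)/\delta^2\big)\,M\big(x_T+\eps_0a,\eps_0(1+s)\big)-\sigma\big]
\end{align*}
is holomorphic and bounded by $CL$ for $|a|,|s|\le1/8$. It satisfies $F(0,0)=0$ and $\partial_sF(0,0)\ge1$. For $|a|\le2L^{-3}$ and $|s|=L^{-3/2}$, Cauchy's estimates give
\begin{align*}
|F(a,s)-\partial_sF(0,0)s|\le CL(|a|+|s|^2)\le CL^{-2}<|s|\,.
\end{align*}
By Rouch\'e's theorem, $F(a,\cdot)$ has exactly one zero $s(a)$ with $|s(a)|<L^{-3/2}$, and this zero is simple. It is therefore holomorphic in $a$ and real for real $a$. Thus $\eps_0(1+s(a))$ extends $\eps(x_T+\eps_0a)$. Cauchy's estimate gives $|\nabla\eps|\le CL^{3/2}$ on $U_T$.

\textit{ad (ii).} Let $R=\eps_0+|x_T-x_{T'}|$. By \eqref{eq:deps}, $\eps(x_{T'})\le6LR$, so both balls have radius at most $6L^{-2}R$. Together with (i), this shows that $W$, evaluated at $r=\eps(x)$, differs on $U_T\times U_{T'}$ by at most $CL^{-3/2}R^2$ from its value at the centers. That value is at least $R^2/2$. All claims follow from the explicit formulas.

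\textit{ad (iii).} By Cauchy's estimates, the Taylor polynomial of degree $k-1$ at $x_T$ approximates $y$ on $T$ up to $2L^{-k}\sqrt\delta\,\|y\|_{\infty,U_T}$. It is reproduced by $\Jrt$, and $L^{-k}$ absorbs the constants of Lemma~\ref{lem:stab}. The case $i=0$ is identical. For $i=1$, let $\pi_k$ be the Taylor polynomial of $\varphi$ of degree $k$. Apply the same remainder bound to $\nabla\varphi$, and use Markov's inequality together with $\|\varphi-\pi_k\|_{\infty,T}\le h_T\|\nabla(\varphi-\pi_k)\|_{\infty,T}$.
\end{proof}

Let $\Omega_+\coloneqq\{x\in\Omega\mid\eps(x)\ge2\delta^2\}$. On this set, $M(x)\le\sigma/\log2$. For a symmetric function $\lambda\ge0$, define
\begin{align*}
\lambda^\sharp(x)\coloneqq\sup_{R\ge\eps(x)}\frac{\eps(x)^2}{R^2}\int_{B_R(x)}\lambda\dd x'\,.
\end{align*}
By Lemma~\ref{lem:hol}(i), $\lambda^\sharp$ varies by at most a constant factor on each triangle. Summation over dyadic annuli gives
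\begin{align}\label{eq:annuli}
\int\br^{-4}\lambda(x')\dd x'\le C\lambda^\sharp(x)\,.
\end{align}

\begin{lemma}\label{lem:pack}
The length scale has the following packing properties:
\begin{itemize}
\item[(i)] $\int_{\Omega_+}\lambda^\sharp\dd\mu\lesssim\sigma\|\lambda\|_1$.
\item[(ii)] $P(x,x')\coloneqq\varrho(\xi)/M(x)$ satisfies $\int P(x,x')\dd\mu(x')=1$ and $\int P(x,x')\dd\mu(x)\le CL$.
\end{itemize}
\end{lemma}

\begin{proof}
For dyadic $s\le1$, let $A_s\coloneqq\{x\in\R^2\mid s/2<\eps(x)\le s\}$. At most $CL$ of these sets are non-empty.

\textit{ad (i).} A disc of radius $s$ that contains a point $x\in A_s\cap\Omega_+$ has $\mu$-measure at most $CM(x)\le C\sigma$. Hence $\mu(A_s\cap\Omega_+\cap B_R)\le C\sigma R^2/s^2$ for every disc $B_R$ with $R\ge s$. For $s\le R\le2$, Fubini's theorem yields
\begin{align*}
\int_{A_s\cap\Omega_+}\frac{s^2}{R^2}\int_{B_R(x)}\lambda\dd x'\dd\mu(x)\le C\sigma\|\lambda\|_1\,.
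\end{align*}
By periodicity, $\lambda^\sharp$ is bounded on $A_s$ by a constant times the sum of these integrands over dyadic $R\in[s,2]$. It remains to sum over $R$ and $s$.

\textit{ad (ii).} The first identity is the definition of $M$. Tile $\R^2$ by squares $Q$ of side $s$. For $x\in Q\cap A_s$, we have $M(x)\ge c\mu(Q)$ and $\varrho(\xi)\le C(1+\dist(x',Q)/s)^{-6}$. Summation over $Q$ gives $\int_{A_s}P(x,x')\dd\mu(x)\le C$.
\end{proof}

\subsection{Smoothing operators}

We average the pull-backs under the maps $x\mapsto x+\eps(x)\xi$. This idea goes back to de Rham's regularization of currents. With a radius proportional to the mesh-size, it underlies the smoothed projections of \cite{Sch08,CW08}; see \cite{HPR19} for variable-step mollifiers on $BV$. Here, the radius depends on the discrete solution.

With $A=A(x,x')\coloneqq(1+\xi\cdot\nabla\eps(x))\,\mathrm{Id}-\xi\,\nabla\eps(x)^\top$, define for bounded $y$ and $\varphi$
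\begin{align*}
\mathbf{S}y(x)&\coloneqq\int KA\,y(x')\dd x'\,,\qquad S\varphi(x)\coloneqq\int K\,(1+\xi\cdot\nabla\eps(x))\,\varphi(x')\dd x'\,,\\
H\varphi(x)&\coloneqq\eps(x)\int\Gamma(\xi)\,\varphi(x+\eps(x)\xi)\dd\xi\,,\qquad\Gamma(\xi)\coloneqq\frac{\xi}{2\pi|\xi|^2\br^4}\,.
\end{align*}
These operators preserve symmetry, and their values are continuous functions.

\begin{lemma}\label{lem:ops}
The smoothing operators satisfy the following identities:
\begin{itemize}
\item[(i)] $\dv\mathbf{S}y=S\dv y$ for smooth $y$ with $y$ and $\nabla y$ bounded.
\item[(ii)] $\dv H\varphi=S\varphi-\varphi$ for bounded $\varphi$.
\item[(iii)] $\int K\,(A-\mathrm{Id})\dd x'=0$, and $|A^\top e-e|=|\xi|\,|e^\perp\cdot\nabla\eps|$ for every unit vector $e$.
\end{itemize}
\end{lemma}

\begin{proof}
\textit{ad (i).} For fixed $\xi$, the Jacobian matrix of $x\mapsto x+\eps(x)\xi$ has adjugate $A$ and determinant $1+\xi\cdot\nabla\eps$. Integrate Piola's identity, which does not require invertibility, against $\varrho(\xi)\dd\xi$.

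\textit{ad (ii).} For smooth $\varphi$ with bounded gradient and fixed $\xi$,
\begin{align*}
\dv\big[\eps\,\xi\,\varphi(x+t\eps\xi)\big]=\partial_t\big[(1+t\xi\cdot\nabla\eps)\,\varphi(x+t\eps\xi)\big]\,.
\end{align*}
Integrate against $\varrho(\xi)\dd\xi\dd t$ over $\R^2\times(0,1)$ and use $\int_0^1t^{-3}\xi\varrho(\xi/t)\dd t=\Gamma(\xi)$. The general case follows by mollification and dominated convergence.

\textit{ad (iii).} The matrix $A-\mathrm{Id}$ is linear in $\xi$, and $\varrho$ is even. Expanding $\nabla\eps$ in the basis $e,e^\perp$ gives $A^\top e-e=(e^\perp\cdot\nabla\eps)\,[(\xi\cdot e^\perp)e-(\xi\cdot e)e^\perp]$.
\end{proof}

We use \eqref{eq:EL} in two forms. If $y$ is continuous and symmetric with bounded divergence, then
\begin{align}\label{eq:EL1}
(v_h,\dv y)=-(p_h,\Jrt y)\,.
\end{align}
If $y$ is smooth, not necessarily symmetric, and $|y|+|\nabla y|=\mathcal{O}(|x|^{-3})$ at infinity, then
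\begin{align}\label{eq:EL2}
\int v_h\dv y\dd x=-\int p_h\cdot\Jrt y\dd x\,.
\end{align}
This follows by applying \eqref{eq:EL1} to the sum of all reflected copies of $y$.

\begin{lemma}\label{lem:three}
Let $Z(x)\coloneqq\sup_{x'\in\R^2}\br^{-1}|z(x')-z(x)|$. Then:
\begin{itemize}
\item[(i)] $\int_\Omega Z^2\dd\mu\lesssim\sigma$.
\item[(ii)] $|(v_h,Sf-f)|\lesssim\sigma$.
\item[(iii)] $|(v_h,S\varphi-\varphi)|\lesssim\sqrt\sigma+\|v_h-\widetilde u\|$ for all $\varphi\in\mathcal{L}^k(\T)$ with $\|\varphi\|\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
\textit{ad (i).} Outside $\Omega_+$, we have $Z\le\eps\|\nabla z\|_\infty\le C\delta$. In general, by periodicity, it suffices to consider $|x'-x|\le2$ in the supremum. The disc $B$ with center $x$ and radius $\eps(x)\br\le3$ contains $x'$. For $a\in B$, the mean $z_B$ of $z$ over $B$ satisfies
\begin{align*}
|z(a)-z_B|\le C\int_B\frac{|\nabla z(b)|}{|a-b|}\dd b\le C\delta^2\|\nabla z\|_\infty+CL^{1/2}\|\nabla z\|_{L^2(B)}\,,
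\end{align*}
where we split the integral at $|a-b|=\delta^2$. Thus $Z^2\lesssim\delta^2+(|\nabla z|^2)^\sharp$. Lemma~\ref{lem:pack}(i), Proposition~\ref{prop:reg}, and $\mu(\Omega)\le C$ give the claim.

\textit{ad (ii).} By Lemma~\ref{lem:ops}(ii), \eqref{eq:EL1}, and Lemma~\ref{lem:stab},
\begin{align*}
|(v_h,Sf-f)|=|(p_h,\Jrt Hf)|\lesssim\sum_{T\in\T}\mu(T)\,\|Hf\|_{\infty,T}\,.
\end{align*}
If $T$ meets $\Omega\setminus\Omega_+$, then $|Hf|\le C\eps\|f\|_\infty\le C\delta^2$ on $T$. For the other triangles, write $\Gamma=-\nabla\gamma$, where $0\le\gamma(\xi)\le C\br^{-4}\log(2+1/|\xi|)$. Integration by parts gives $Hf(x)=\int\gamma(\xi)\nabla f(x')\dd x'$. The region $|\xi|\le\delta^2$ contributes at most $CL\delta^4\|\nabla f\|_\infty$. By \eqref{eq:annuli}, the remainder is at most $CL|\nabla f|^\sharp(x)$. Now apply Lemma~\ref{lem:pack}(i).

\textit{ad (iii).} Let $\chi=\chi_0(\eps/\delta^2)$, where $\chi_0\colon\R\to[0,1]$ is smooth, equals $1$ on $(-\infty,3]$, and vanishes on $[4,\infty)$. Split $H\varphi=y_1+y_2$ with $y_1=\chi H\varphi$.

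The kernels $|\Gamma|$ and $\br\varrho$ are radially decreasing and integrable. Hence $|H\varphi|\le C\eps\,\mathfrak{M}\varphi$ and $|S\varphi|\lesssim\mathfrak{M}\varphi$. Since $|\nabla\chi|\le CL\delta^{-2}$, we obtain $\|y_1\|\le C\delta^2$ and $\|\dv y_1\|\lesssim1$. Therefore,
\begin{align*}
|(v_h,\dv y_1)|\le|(v_h-\widetilde u,\dv y_1)|+|(\nabla\widetilde u,y_1)|\lesssim\|v_h-\widetilde u\|+\delta\,.
\end{align*}

The field $y_2$ vanishes on all triangles that meet $\Omega\setminus\Omega_+$. By \eqref{eq:markov}, $\|\varphi\|_\infty\le\delta^{-4}$. Splitting the integral at $|\xi|=\delta^5$, and using the Cauchy--Schwarz inequality and \eqref{eq:annuli}, we find $|H\varphi|\le C\delta+CL^{1/2}((\varphi^2)^\sharp)^{1/2}$. By \eqref{eq:EL1} and Lemma~\ref{lem:pack}(i),
\begin{equation*}
|(v_h,\dv y_2)|\lesssim\delta+\mu(\Omega)^{1/2}\Big(\int_{\Omega_+}(\varphi^2)^\sharp\dd\mu\Big)^{1/2}\lesssim\sqrt\sigma\,.\qedhere
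\end{equation*}
\end{proof}

\subsection{Variation of the length scale along level lines}

Write $p_h=|p_h|\nu$ with $|\nu|=1$, and set
\begin{align*}
\partial_\tau\eps\coloneqq\nu^\perp\cdot\nabla\eps\,,\qquad\widehat z(x)\coloneqq\int Kz(x')\dd x'\,,\qquad X\coloneqq\int_\Omega|p_h|\,(1-\nu\cdot\widehat z)\dd x\ge0\,.
\end{align*}
The full gradient of $\eps$ need not be small. The next lemma shows that its tangential part is small, and it is the central step of the proof.

\begin{lemma}\label{lem:tan}
We have $\int_\Omega|p_h|\,|\partial_\tau\eps|^2\dd x\lesssim X+\sigma$.
\end{lemma}

\begin{proof}
Fix $x$. The field $y(x')\coloneqq(\nabla\varrho)(\xi)^\perp$ is divergence-free, so $\int p_h\cdot\Jrt y\dd x'=0$ by \eqref{eq:EL2}. Lemma~\ref{lem:hol} gives $|y-\Jrt y|\le C\sqrt\delta\,\varrho(\xi)$. Hence
\begin{align}\label{eq:curl}
\Big|\int p_h(x')^\perp\cdot(\nabla\varrho)(\xi)\dd x'\Big|\le C\sqrt\delta\,M(x)\,.
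\end{align}
Take $e=\nu(x)^\perp$ in \eqref{eq:deps}. The Lebesgue part of $\mu$ does not contribute, because $\int\nabla\varrho=0$. Subtracting the integral in \eqref{eq:curl} and using $|\nabla\varrho|\le6\br^{-1}\varrho$, we get
\begin{align*}
|\partial_\tau\eps(x)|\lesssim\sqrt\delta+\int P(x,x')\,\frac{|\nu(x)-\nu(x')|}{\br}\,|p_h(x')|\dd x'\,.
\end{align*}
Let $b\coloneqq|\nu-z|$. Then $|\nu(x)-\nu(x')|\le b(x)+\br Z(x)+b(x')$, and Jensen's inequality yields
\begin{align*}
|\partial_\tau\eps(x)|^2\lesssim\delta+b(x)^2+Z(x)^2+\int P(x,x')\,b(x')^2\,|p_h(x')|\dd x'\,.
\end{align*}
We integrate against $|p_h(x)|\dd x$ and use \eqref{eq:unfold} and Lemma~\ref{lem:pack}(ii) to obtain
\begin{align*}
\int_\Omega|p_h|\,|\partial_\tau\eps|^2\dd x\lesssim\delta+\int_\Omega|p_h|\,(b^2+Z^2)\dd x\,.
\end{align*}
Finally, $|\widehat z-z|\le CZ$ and $|\widehat z|\le1$ imply $b^2\le4(1-\nu\cdot\widehat z)+CZ^2$. Lemma~\ref{lem:three}(i) completes the proof.
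\end{proof}

\subsection{Proof of Theorem \ref{thm:rel}}

\textit{ad (i).} By Lemma~\ref{lem:ops}(iii),
\begin{align*}
|\nu\cdot(\mathbf{S}z-\widehat z)|(x)=\Big|\int K\,\big(A^\top\nu(x)-\nu(x)\big)\cdot\big(z(x')-z(x)\big)\dd x'\Big|\le C|\partial_\tau\eps(x)|\,Z(x)\,,
\end{align*}
since $\int\br^2\varrho\dd\xi<\infty$. Next, fix $x\in T$. Both $\mathbf{S}$ and $\Jrt$ reproduce the constant field $z(x)$. By Lemma~\ref{lem:hol}(i),(ii), the field $\mathbf{S}(z-z(x))$ is holomorphic on $U_T$ with modulus $\lesssim Z(x)$. Lemma~\ref{lem:hol}(iii) gives $|\Jrt\mathbf{S}z-\mathbf{S}z|\lesssim\sqrt\delta\,Z$. By Lemmas~\ref{lem:three}(i) and \ref{lem:tan},
\begin{align*}
|(p_h,\Jrt\mathbf{S}z-\widehat z)|\lesssim\int_\Omega|p_h|\,\big(|\partial_\tau\eps|+\sqrt\delta\big)Z\dd x\lesssim\sqrt{(X+\sigma)\sigma}\,.
\end{align*}
Now $(p_h,\widehat z)=\|p_h\|_1-X$, and $(v_h,Sf)=-(p_h,\Jrt\mathbf{S}z)$ by Lemma~\ref{lem:ops}(i) and \eqref{eq:EL1}. Young's inequality and Lemma~\ref{lem:three}(ii) lead to
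\begin{align}\label{eq:key}
(v_h,f)\ge-\|p_h\|_1+\tfrac12X-CL^m\sigma\,.
\end{align}

Since $\osc_T\le\sigma$, the Sobolev--Poincar\'e inequality and \eqref{eq:osc} give
\begin{align}\label{eq:data}
|(g-\Pi_hg,f)|\le C\sum_{T\in\T}\osc_T\|\nabla f\|_{L^1(T)}\lesssim\sigma\,,\qquad\|g-\Pi_hg\|^2\le C\sigma\,.
\end{align}
Expanding the square in $G$ and using \eqref{eq:EL} with $y_h=z_h$, we have
\begin{align*}
G(z)-G(z_h)=(v_h,f)+\int_\Omega|z_h|^q\dd x+(g-\Pi_hg,f)+\tfrac1{2\alpha}\|f-\dv z_h\|^2\,.
\end{align*}
By Young's inequality, $|p_h|\le(1-\delta)|z_h|^q+\delta$. Inserting this, \eqref{eq:key}, \eqref{eq:data}, and $G(z)\le G_*+CL\delta$, we arrive at
\begin{align*}
E(z_h)-G_*+\tfrac12X+\tfrac1{2\alpha}\|f-\dv z_h\|^2\lesssim\sigma\,.
\end{align*}
This proves (i). Moreover, $E(z_h)-G_*\ge-CL\delta$ by Lemma~\ref{lem:basic}(ii). With Lemma~\ref{lem:tan}, \eqref{eq:gdelta}, and \eqref{eq:data}, it follows that
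\begin{align}\label{eq:small}
X+\int_\Omega|p_h|\,|\partial_\tau\eps|^2\dd x+\|v_h-\widetilde u\|^2\lesssim\sigma\,.
\end{align}

\textit{ad (ii).} We apply the adjoint of $S$ to $v_h$ and interpolate:
\begin{align*}
w(x')\coloneqq\int K(x,x')\,(1+\xi\cdot\nabla\eps(x))\,v_h(x)\dd x\,,\qquad w_h\coloneqq\Jn w\in\mathcal{S}^k(\T)\,.
\end{align*}
By Lemma~\ref{lem:hol}(ii), $w$ is holomorphic on each $U_{T'}$.

\textit{Step 1: the $L^2$-error.} Lemma~\ref{lem:hol} gives $|w_h-w|(x')\lesssim\sqrt\delta\int K\br\,|v_h(x)|\dd x$. For $\varphi\in\mathcal{L}^k(\T)$ with $\|\varphi\|\le1$, we infer from \eqref{eq:unfold} that
\begin{align*}
|(w_h-w,\varphi)|\lesssim\sqrt\delta\,(|v_h|,\mathfrak{M}\varphi)\lesssim\sqrt\delta\,,\qquad(w-v_h,\varphi)=(v_h,S\varphi-\varphi)\,.
\end{align*}
Since $w_h-v_h\in\mathcal{L}^k(\T)$, Lemma~\ref{lem:three}(iii) and \eqref{eq:small} yield
\begin{align}\label{eq:L2}
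\|w_h-v_h\|^2+\|w_h-\widetilde u\|^2\lesssim\sigma\,.
\end{align}

\textit{Step 2: a representation of the gradient.} In terms of kernels, Lemma~\ref{lem:ops}(i) states that $\dv_x(KAe)=-e\cdot\nabla_{x'}[K(1+\xi\cdot\nabla\eps(x))]$ for every constant vector $e$. Thus \eqref{eq:EL2} gives
\begin{align*}
e\cdot\nabla w(x')=\int p_h\cdot\Jrt\big[K(\cdot,x')A(\cdot,x')e\big]\dd x\,.
\end{align*}
Both sides are holomorphic in $x'$, so the identity holds on every $U_{T'}$. For real $x'$, let $\Lambda(x')\coloneqq\int K\br\,|p_h(x)|\dd x$. Lemmas~\ref{lem:stab} and \ref{lem:hol}(ii) show that $\|\nabla w\|_{\infty,U_{T'}}\lesssim\Lambda(x')$ for all $x'\in T'$. We apply Lemma~\ref{lem:hol}(iii) twice, to $\Jn$ in the variable $x'$ and to $\Jrt$ in the variable $x$, and find
\begin{align*}
\Big|\nabla w_h(x')-\int KA^\top p_h(x)\dd x\Big|\lesssim\sqrt\delta\,\Lambda(x')\,.
\end{align*}
Write the vector on the left as $\Lambda(x')\theta(x')$ with $|\theta|\lesssim\sqrt\delta$, and set $a(x,x')\coloneqq A^\top\nu(x)-\nu(x)+\br\theta(x')$. By Lemma~\ref{lem:ops}(iii),
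\begin{align}\label{eq:repr}
\nabla w_h(x')=\int K\,|p_h(x)|\,\big(\nu(x)+a(x,x')\big)\dd x\,,\qquad|a|\lesssim\br\big(|\partial_\tau\eps(x)|+\sqrt\delta\big)\,.
\end{align}

\textit{Step 3: the total variation.} For $|\nu|=1$ and $|\zeta|\le1$, we have $|\nu+a|\le1+\nu\cdot a+\frac12|a|^2$ and $|\nu-\zeta|^2\le2(1-\zeta\cdot\nu)$. Hence
\begin{align*}
|\nu+a|-\zeta\cdot(\nu+a)\le2(1-\zeta\cdot\nu)+|a|^2\,.
\end{align*}
We use this with $\zeta=z(x')$ in \eqref{eq:repr} and integrate over $x'\in\Omega$. By \eqref{eq:unfold} and \eqref{eq:small},
\begin{align*}
\int_\Omega|\nabla w_h|-z\cdot\nabla w_h\dd x'\lesssim X+\int_\Omega|p_h|\,\big(|\partial_\tau\eps|^2+\delta\big)\dd x\lesssim\sigma\,.
\end{align*}
Finally, $f-\alpha(w_h-g)=\alpha(\widetilde u-w_h)+\alpha(g-g_\delta)$. Thus \eqref{eq:gap2}, \eqref{eq:gdelta}, and \eqref{eq:L2} give $I(w_h)-I(u)\le\eta^2(w_h,z)\lesssim\sigma$.\qed

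\section{Complexity of the adaptive algorithm}\label{sec:compl}

In a single step, the number of marked triangles is limited by the bound $\|p_h\|_1\le C$. However, the mass of $p_h$ may move from one step to the next. We control this motion by the classical Rademacher--Menshov argument.

\begin{lemma}\label{lem:RM}
Let $F_0,\dots,F_n\in L^2(\Omega)$ and $e_0\ge\dots\ge e_n$ satisfy $\|F_i-F_j\|^2\le e_i-e_j$ for all $i<j$. Then
\begin{align*}
\Big\|\max_j|F_j|\Big\|\le\|F_0\|+\big(1+\log_2(n+1)\big)\,(e_0-e_n)^{1/2}\,.
\end{align*}
\end{lemma}

\begin{proof}
For $2^\ell\le n$, let $\Delta_\ell\coloneqq\max_i|F_{(i+1)2^\ell}-F_{i2^\ell}|$. Bounding the maximum of the squares by their sum gives $\|\Delta_\ell\|^2\le e_0-e_n$. The binary expansion of $j$ shows that $|F_j-F_0|\le\sum_\ell\Delta_\ell$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:main}).]
\textit{Step 1: termination and accuracy.} A marked triangle satisfies $\iota_T>\delta/2$. By \eqref{eq:M} and \eqref{eq:osc}, either $h_T>\kappa\delta^2$ or $\|g\|_\infty h_T>\delta/2$. In both cases, $h_T\ge cL^{-4}\delta^{5/2}$. Hence all triangles that occur satisfy $h_T\ge\delta^3$ and belong to at most $CL$ generations. Each step bisects at least one triangle, so the algorithm stops after $J\le C\delta^{-6}$ steps. Theorem~\ref{thm:rel} with $\sigma=\delta$, Lemma~\ref{lem:basic}(ii), \eqref{eq:eta}, and \eqref{eq:gap1} give the first estimate in \eqref{eq:main}.

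\textit{Step 2: a common majorant.} Since $M(x,r)\le C(1+r^2)$, we have $\delta<\sigma_j\le\delta^{-2}$ for $j<J$. The indices $j<J$ therefore split into at most $CL$ classes
\begin{align*}
\mathcal{J}_\sigma\coloneqq\{j<J\mid\sigma/2<\sigma_j\le\sigma\}\,,\qquad\sigma\in\{2\delta,4\delta,8\delta,\dots\}\,.
\end{align*}
A class need not consist of consecutive indices. Fix a non-empty class, and let $z_j$ be the discrete solution on $\T_j$. For $j\in\mathcal{J}_\sigma$, we have $|E(z_j)-G_*|\lesssim\sigma$. If $\sigma\le1$, this follows from Theorem~\ref{thm:rel}(i) and Lemma~\ref{lem:basic}(ii). If $\sigma>1$, it follows from $0\le E(z_j)\le E(0)$.

By Lemma~\ref{lem:basic}(iii), Lemma~\ref{lem:RM} applies to $F_j=|z_j|^{q/2}$ and $e_j=E(z_j)/\delta$, $j\in\mathcal{J}_\sigma$. Since $\|F_j\|\le C$ and $\log J\le CL$, the measure
\begin{align*}
\mu^*\coloneqq\Big(2+\max_{j\in\mathcal{J}_\sigma}|z_j|^q\Big)\dd x\qquad\text{satisfies}\qquad\mu^*(\Omega)\lesssim\sigma/\delta\,.
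\end{align*}
It dominates the measure $\mu$ of every step $j\in\mathcal{J}_\sigma$.

\textit{Step 3: counting.} Define $M^*$ by \eqref{eq:M} with $\mu^*$ in place of $\mu$. Let $\mathcal{F}$ be the set of triangles of one fixed generation that are marked in some step $j\in\mathcal{J}_\sigma$. No triangle is marked twice, and the members of $\mathcal{F}$ do not overlap. Let $r\coloneqq\max_{T\in\mathcal{F}}h_T/\kappa$. Every $T\in\mathcal{F}$ satisfies $|T|\ge c\kappa^2r^2$ and
\begin{align*}
\frac\sigma4\le CL\,M^*(x_T,r)+C|\mathrm{D}g|(\operatorname{int}T)\le\frac{CL}{\kappa^2r^2}\int_TM^*(x,r)\dd x+C|\mathrm{D}g|(\operatorname{int}T)\,.
\end{align*}
By \eqref{eq:unfold}, $\int_\Omega M^*(x,r)\dd x=r^2\mu^*(\Omega)$. Summation over $\mathcal{F}$ yields
\begin{align*}
\sigma\,\#\mathcal{F}\lesssim\kappa^{-2}\sigma/\delta+1\,,\qquad\text{so that}\qquad\#\mathcal{F}\lesssim\kappa^{-2}\delta^{-1}\lesssim\delta^{-1-1/k}\,.
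\end{align*}
There are at most $CL^2$ pairs of a class and a generation. Thus \eqref{eq:closure} gives the second estimate in \eqref{eq:main}.

\textit{Step 4: rates.} By \eqref{eq:main}, $\eta(u_h,\overline z_h)\lesssim N^{-k/(2k+2)}$. If $N\ge\delta^{-1/2}$, then $L\le2\log N$. Otherwise, $\eta^2\le CL^m\delta\le C/N$. In both cases, the stated bound follows. For $k=\lfloor L\rfloor$, we have $\delta^{-1/k}\le e^2$, hence $N\lesssim\delta^{-1}$, and the same argument gives the exponent $1/2$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section, $\Omega=(0,1)^d$ with $d\ge2$, and $\T$ is any conforming simplicial triangulation. The identities \eqref{eq:gap1} and \eqref{eq:gap2} remain valid. Constants may depend on $d$ and on a bound for the shape regularity of $\T$, which we keep fixed.

\subsection{Lowest-order Raviart--Thomas fields}

\begin{theorem}\label{thm:low1}
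Assume that $u\in W^{1,1}(\Omega)$, and that $|\nabla u|\ge c_0$ and $|u-g|\ge c_0$ a.e.\ in a ball $B\subseteq\Omega$, where $c_0>0$. Then there is $c>0$, depending also on $c_0$ and $B$, such that
\begin{align*}
\eta(v,y_h)\ge c\,(\#\T)^{-1/(2d)}
\end{align*}
for all $v\in BV(\Omega)\cap L^2(\Omega)$ and all admissible $y_h\in\RT^0_N(\T)$. For every $\alpha>0$, the assumption holds for some $g\in C^\infty(\overline\Omega)$.
\end{theorem}

\begin{proof}
By \eqref{eq:gap1} and \eqref{eq:gap2},
\begin{align*}
\eta^2(v,y_h)\ge\eta^2(u,y_h)\ge\int_Bc_0\,(1-|y_h|)+\tfrac1{2\alpha}\big(\dv y_h-\alpha(u-g)\big)^2\dd x\,.
\end{align*}
Let $T\in\T$. If $|\dv y_h|\le\alpha c_0/2$ on $T$, the integrand is at least $\alpha c_0^2/8$ on $T\cap B$. Otherwise, $y_h(x)=\frac1d(\dv y_h)(x-x_*)$ on $T$ for some $x_*\in\R^d$. Moving from $x$ radially away from $x_*$ and using $|y_h|\le1$ on $T$, we find $1-|y_h(x)|\ge\frac{\alpha c_0}{2d}\dist(x,\partial T)$. In both cases, the integrand is at least $c\dist(x,\partial T)$.

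By H\"older's inequality, the set where this distance is less than $t$ has volume at most $Ct\sum_Th_T^{d-1}\le Ct(\#\T)^{1/d}$. The distance therefore exceeds $c(\#\T)^{-1/d}$ on half of $B$, which proves the estimate.

For an example, let $r$ be the distance from the center of $\Omega$. Let $u=\psi(r)$, where $\psi$ is smooth, $\psi'<0$ on $(\frac18,\frac14)$, and $\psi'=0$ elsewhere. Let $y=-\zeta(r)\nabla r$, where $\zeta\in C_c^\infty(0,\frac12)$, $0\le\zeta\le1$, and $\zeta=1$ on $[\frac18,\frac14]$. For $g\coloneqq u-\frac1\alpha\dv y$, \eqref{eq:gap2} gives $\eta(u,y)=0$, so $u$ is the minimizer. On the annulus $\frac18<r<\frac14$, we have $\alpha(u-g)=-(d-1)/r$.
\end{proof}

\begin{remark}
For $d=2$, Theorems~\ref{thm:main} and \ref{thm:low1} identify $N^{-1/4}$, up to logarithms, as the optimal rate of the lowest-order estimator on $BV(\Omega)\cap L^\infty(\Omega)$. Since $v$ is arbitrary, the lower bound includes Crouzeix--Raviart functions with their jump terms. The proof is unchanged for a homogeneous Dirichlet condition that is attained by $u$. It thus covers radial Lipschitz solutions of the type tested in \cite[Section 5.5]{BK23}, for which a linear decay of the estimator cannot persist asymptotically. It makes no statement about piece-wise constant solutions.
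\end{remark}

\subsection{Elements of arbitrary degree}

\begin{theorem}\label{thm:low2}
Let $\alpha>0$ and $N\in\mathbb{N}$. Consider all pairs $(\T,k)$ with $k\ge1$ and $k^d\#\T\le N$. With constants independent of $N$, the following holds:
\begin{itemize}
\item[(i)] There is $g$ with $\|g\|_{W^{1,\infty}(\Omega)}\le C$ such that $\|u-v\|\ge cN^{-1/d}$ for all such pairs and all $v\in\mathcal{L}^k(\T)$.
\item[(ii)] There is $g$ with $\|g\|_\infty+|\mathrm{D}g|(\Omega)\le C$ such that $\eta(v,y_h)\ge cN^{-1/(2d-2)}$ for all such pairs, all $v\in\mathcal{L}^k(\T)$, and all admissible $y_h\in\RT^{k-1}_N(\T)$.
\end{itemize}
\end{theorem}

By (i), the exponent $1/2$ in Theorem~\ref{thm:main} cannot be improved. By (ii), for $d\ge3$ the estimator cannot converge linearly, uniformly on bounded subsets of $BV(\Omega)\cap L^\infty(\Omega)$.

\begin{proof}
Let $Q\subseteq\Omega$ be an axis-parallel cube of side $\ell$, let $n=\lceil C_0N^{1/d}\rceil$, and let $s(x)=\sin(2\pi nx_1/\ell)$. We claim that, for sufficiently large $C_0$,
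\begin{align}\label{eq:sine}
\|s-v\|_{L^2(Q)}^2\ge\ell^d/16\qquad\text{for all }v\in\mathcal{L}^k(\T)\,.
\end{align}
Shape regularity gives $\sum_{T\cap Q\ne\emptyset}\min\{h_T,\ell\}^d\le C\ell^d$. By H\"older's inequality, a segment crossing $Q$ in the direction $e_1$ meets on average at most $C(\#\T)^{1/d}$ elements. Divide each segment into $n$ periods of $s$. On at least half of the segments, $v$ has at most $Ck(\#\T)^{1/d}\le n/2$ break points and sign changes. On such a segment, $v$ keeps its sign on at least $n/2$ periods. Each of these periods contributes at least $\ell/(4n)$ to the integral of $(s-v)^2$. This proves \eqref{eq:sine}.

\textit{ad (i).} Let $u=\psi(x_1)$ with $\psi(0)=0$ and $\psi'(t)=(1+\cos4\pi nt)\chi_{(1/4,3/4)}(t)$. Fix $\zeta\in C_c^\infty(0,1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[\frac14,\frac34]$, and set $g=u-\zeta'(x_1)/\alpha$. Then $\eta(u,\zeta(x_1)e_1)=0$, so $u$ is the minimizer. On $Q=(\frac14,\frac34)^d$, it differs from $s/(4\pi n)$ by an affine function. Now apply \eqref{eq:sine}.

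\textit{ad (ii).} Let $\ell=n^{-1/(d-1)}$, $Q=(0,\ell)^d$, and $g=s\chi_Q$. Then $|\mathrm{D}g|(\Omega)\le Cn\ell^{d-1}=C$. By \eqref{eq:gap2} and \eqref{eq:sine},
\begin{equation*}
\eta^2(v,y_h)\ge\tfrac\alpha2\big\|g-\big(v-\tfrac1\alpha\dv y_h\big)\big\|^2\ge c\,\ell^d\ge cN^{-1/(d-1)}\,.\qedhere
\end{equation*}
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{AHL24} M.~Alk\"amper, S.~Hilb, and A.~Langer, A primal-dual adaptive finite element method for total variation minimization, arXiv:2404.03125.

\bibitem{Bar15a} S.~Bartels, Error control and adaptivity for a variational model problem defined on functions of bounded variation, \textit{Math. Comp.} 84 (2015), 1217--1240.

\bibitem{Bar15b} S.~Bartels, \textit{Numerical Methods for Nonlinear Partial Differential Equations}, Springer, 2015.

\bibitem{Bar21} S.~Bartels, Nonconforming discretizations of convex minimization problems and precise relations to mixed methods, \textit{Comput. Math. Appl.} 93 (2021), 214--229.

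\bibitem{BK22} S.~Bartels and A.~Kaltenbach, Error estimates for total-variation regularized minimization problems with singular dual solutions, arXiv:2201.04055.

\bibitem{BK23} S.~Bartels and A.~Kaltenbach, Explicit a posteriori error representation for variational problems and application to TV-minimization, arXiv:2307.04022.

\bibitem{BM20} S.~Bartels and M.~Milicevic, Primal-dual gap estimators for a posteriori error analysis of nonsmooth minimization problems, \textit{ESAIM Math. Model. Numer. Anal.} 54 (2020), 1635--1660.

\bibitem{BTW22} S.~Bartels, R.~Tovey, and F.~Wassmer, Singular solutions, graded meshes, and adaptivity for total-variation regularized minimization problems, \textit{ESAIM Math. Model. Numer. Anal.} 56 (2022), 1871--1888.

\bibitem{BDD04} P.~Binev, W.~Dahmen, and R.~DeVore, Adaptive finite element methods with convergence rates, \textit{Numer. Math.} 97 (2004), 219--268.

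\bibitem{BBF13} D.~Boffi, F.~Brezzi, and M.~Fortin, \textit{Mixed Finite Element Methods and Applications}, Springer, 2013.

\bibitem{CP20} A.~Chambolle and T.~Pock, Crouzeix--Raviart approximation of the total variation on simplicial meshes, \textit{J. Math. Imaging Vision} 62 (2020), 872--899.

\bibitem{CW08} S.~H.~Christiansen and R.~Winther, Smoothed projections in finite element exterior calculus, \textit{Math. Comp.} 77 (2008), 813--829.

\bibitem{HK04} M.~Hinterm\"uller and K.~Kunisch, Total bounded variation regularization as a bilaterally constrained optimization problem, \textit{SIAM J. Appl. Math.} 64 (2004), 1311--1333.

\bibitem{HPR19} M.~Hinterm\"uller, K.~Papafitsoros, and C.~N.~Rautenberg, Variable step mollifiers and applications, arXiv:1910.02751.

\bibitem{KM10} F.~Kittaneh and Y.~Manasrah, Improved Young and Heinz inequalities for matrices, \textit{J. Math. Anal. Appl.} 361 (2010), 262--269.

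\bibitem{LR20} M.~{\L}asica and P.~Rybka, Existence of $W^{1,1}$ solutions to a class of variational problems with linear growth on convex domains, arXiv:2001.00815.

\bibitem{Por19} A.~Porretta, On the regularity of the total variation minimizers, arXiv:1909.01695.

\bibitem{Rep00} S.~I.~Repin, A posteriori error estimation for variational problems with uniformly convex functionals, \textit{Math. Comp.} 69 (2000), 481--500.

\bibitem{ROF92} L.~I.~Rudin, S.~Osher, and E.~Fatemi, Nonlinear total variation based noise removal algorithms, \textit{Phys. D} 60 (1992), 259--268.

\bibitem{Sch08} J.~Sch\"oberl, A posteriori error estimates for Maxwell equations, \textit{Math. Comp.} 77 (2008), 633--649.

\bibitem{Ste08} R.~Stevenson, The completion of locally refined simplicial partitions created by bisection, \textit{Math. Comp.} 77 (2008), 227--241.

\end{thebibliography}}

\end{document}
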